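\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\newcommand\bt{\beta}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\ga{\gamma}
\newcommand\ep{\epsilon}
\newcommand\vp{\varphi}

\begin{document}

\begin{center}
{\large \bf Optimal Local Gap Threshold for Frustration-Free Spin Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exact threshold in Knabe's finite-size criterion is found with the help
of trigonometric weights. A periodic frustration-free chain of nearest-neighbour projectors is
gapped as soon as its gap on $n$ sites exceeds $1-\cos(\pi/n)$, the value for
the Heisenberg ferromagnet. For every $n\ge4$ this improves the threshold
$6/(n^2+n)$ of Gosset and Mozgunov, and it cannot be lowered further.
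\end{abstract}

{1. \it Introduction.}
Finite-size criteria deduce the spectral gap of an arbitrarily large quantum
system from the gap of a small piece of it. They are a standard tool for
frustration-free models, see e.g. \cite{knabe,LSW,RMS}. This Letter determines
how large the gap of the piece has to be in one dimension.

Let $h_j$, $j\in\mathbb Z_L$, be orthogonal projectors in a finite-dimensional
Hilbert space, not all zero. We call the indices $i,k$ {\it distant} if
$k-i\ne0,\pm1$, and we assume that $h_ih_k=h_kh_i$ for distant indices. Put
\be
H=\sum_{j\in\mathbb Z_L}h_j,\qquad A_r=h_{r+1}+h_{r+2}+\dots+h_{r+n-1}.
\label{ham}\ee
Denote by $\ga$ the smallest non-zero eigenvalue of $H$, and by $\ep_n$ the
smallest non-zero eigenvalue occurring among the $A_r$. For a frustration-free
spin chain, with $h_j$ acting on the sites $j$ and $j+1$, these are the gaps
of the ring and of an open piece of $n$ sites.

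For translation-invariant chains and $n\ge3$, Knabe \cite{knabe} and
Gosset and Mozgunov \cite{GM} proved, respectively,
\be
\ga\ge\frac{n-1}{n-2}\Big(\ep_n-\frac1{n-1}\Big),\qquad
\ga\ge\frac56\,\frac{n^2+n}{n^2-4}\Big(\ep_n-\frac6{n^2+n}\Big),
\label{old}\ee
the first for $L>n$ and the second for $L>2n$. Extensions to open boundaries
and higher dimensions were given in \cite{LM,anshu,LX}. For chains, the second
threshold in \re{old} is the lowest one known to us. On the other hand, the
ferromagnet shows that no threshold can lie below $1-\cos(\pi/n)$. These two
numbers agree for $n=3$ and differ for all $n\ge4$. For large $n$ they behave
as $6/n^2$ and $\pi^2/2n^2$.

Here we close this interval. We prove that {\it for all $n\ge3$ and $L\ge2n$,
with or without translation invariance,}
\be
\ga\ge\frac13\Big(\ep_n-1+\cos\frac\pi n\Big).
\label{main}\ee
{\it Moreover, with an absolute constant $K$,}
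\be
\ep_n\le1-(1-\ga)\cos\frac\pi n+Kn^2\ga^2 .
\label{slope}\ee
Both the threshold in \re{main} and the term linear in $\ga$ in \re{slope} are
optimal. We have not optimized the factor $1/3$, and well above the threshold
\re{old} remains numerically stronger.

Related trigonometric weights appear in the work of Spiridonov and Zhedanov \cite{SZ}. There the
$so_q(3)$ algebra pairs a two-diagonal operator with a trigonometric diagonal
one, a root of unity truncates the pair to finite size, and Darboux
transformations produce further explicit weights. We use sine weights
at $q=\exp2\pi i/n$, with the Gram matrix of the vectors $h_j\psi$ in place of
the Jacobi matrix. From \cite{knabe,GM} we take the positivity of distant
products $h_ih_k$ and the use of weighted sums acting on an eigenvector $\psi$.
The new step is a correction built from the linear relations among the ranges
of the $h_j$.

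\medskip
{2. \it Lower Limit for the Threshold.}
Throughout the paper
\be
\om=\pi/n,\qquad \la=1-\cos\om .
\ee
Consider spins $1/2$ and let $h_j$ project onto the vector
$|{\uparrow\downarrow}\rangle-\kappa|{\downarrow\uparrow}\rangle$,
$0<\kappa\le1$. Put $\vartheta=2\kappa/(1+\kappa^2)$. Koma and Nachtergaele
\cite{KN} showed that this XXZ chain has $\ep_n=1-\vartheta\cos\om$. On the
ring, the states with one reversed spin have the energies
$1-\vartheta\cos(2\pi k/L)$.

For $\kappa=1$ we get $\ep_n=\la$, while $\ga\to0$ as $L\to\infty$. So the
threshold in \re{main} cannot be lowered. For $\kappa<1$ we get
$0<\ga\le1-\vartheta$, hence $\ep_n\ge1-(1-\ga)\cos\om$. Letting $\kappa\to1$
shows that the linear term in \re{slope} cannot be lowered either.

For $n=3$ one has $2\ep_3H\le\sum_rA_r^2\le H^2+H$. This gives Knabe's bound
$\ga\ge2\ep_3-1$, which implies \re{main} and \re{slope}. Both inequalities
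are also trivial for $\ep_n\le\la$. From now on $n\ge4$ and $\ep_n>\la$.

\medskip
{3. \it Weights at a Root of Unity.}
In the representations of $so_q(3)$ built in \cite{SZ} the generator $K_0$ is
diagonal, $K_1$ is two-diagonal, and
$K_0^2K_1+K_1K_0^2-2\cos\om\,K_0K_1K_0=K_1$. This relation holds for
$K_0={\rm diag}(\sin\om j/\sin\om)$ whatever the matrix elements of $K_1$ are.
Similarly, in our problem the nearest-neighbour matrix elements are
unknown. The sequence $\sin\om j$ vanishes at $j=0$ and $j=n$, so it cuts out
the window $I=\{1,\dots,n-1\}\subset\mathbb Z_L$. We put
\be
c_j=\sin\om j\quad(j\in I),\qquad c_j=0\quad(j\notin I).
\ee
This is the top eigenvector of the Jacobi matrix of the finite Chebyshev
polynomials, the first member of the integer series of \cite{SZ}.

Define the {\it level} of an index as $[j]=\min(j,n-j)$ for $j\in I$, and
$[j]=0$ otherwise. Then $c_j=\sin\om[j]$. Define also the even sequence
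\be
w_\ell=\cos\om-\frac2n\sum_jc_jc_{j+\ell},\qquad \ell\in\mathbb Z_L .
\label{w}\ee
Since $L\ge2n$, a shift by $\ell\le L/2$ produces no overlap around the ring.
Direct summation gives
\be
w_\ell=\cos\om-\Big(1-\frac\ell n\Big)\cos\om\ell-\frac{\cot\om}n\sin\om\ell,
\qquad 0\le\ell\le n.
\label{wexp}\ee
In particular $w_0=-\la$, $w_1=0$, and for $1\le\ell<n$
\be
w_{\ell+1}-w_{\ell-1}=2(1-\ell/n)\sin\om\sin\om\ell .
\label{wrec}\ee
The sequence $c$ is a positive combination of indicators of concentric
intervals, so $w_\ell$ is non-decreasing for $0\le\ell\le L/2$. We claim that
\be
w_\ell\ge1.56\,\la,\qquad (c_{j+\ell}-c_j)^2\le3w_\ell\qquad(2\le\ell\le L/2).
\label{wb}\ee
The first inequality follows from
$w_2+\la=2(1-1/n)(1+\cos\om)\la\ge2.56\,\la$.

For the second, concavity of the sine gives
$|c_{j+\ell}-c_j|\le\sin(\om\min(\ell,\lfloor n/2\rfloor))$. It is therefore
enough to show $\sin^2\om\ell\le3w_\ell$ for $2\le\ell\le n/2$. For $\ell=2$
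this reads
$$
4\cos^2\om+\frac3{1+\cos\om}\le6-\frac6n .
$$
It holds because the left side is at most $11/2-3\sin^2\om\le11/2-24/n^2$.
For $\ell=3$ we have $n\ge6$ and $\sin3\om\le3\sin\om\cos^2\om$. The claim
then follows from $3\cos^3\om\le4(1-2/n)$, which is evident for $n\ge8$ and
true for $n=6,7$. In passing from $\ell-1$ to $\ell+1$, the squared sine grows
by $\sin2\om\sin2\om\ell$. This is at most three times \re{wrec}, since
$\cos x\le\frac32(1-x/\pi)$ on $[0,\pi/2]$. Induction completes the proof of
\re{wb}.

The mean of $c$ over $I$ is $\bar c=\cot(\om/2)/(n-1)$. Put $t_j=c_j-\bar c$
on $I$ and $t_j=0$ elsewhere. From
$\cot^2(\om/2)\ge4n^2/\pi^2-1\ge2n(n-1)/5$ and $\sum c_j^2=n/2$ we find
\be
(n-1)\bar c^{\,2}\ge\frac{2n}5,\qquad \sum_jt_j^2\le\frac n{10},\qquad
|t_k-t_i|\le1 .
\label{tb}\ee

\medskip
{4. \it Correcting Weights.}
Consider the difference $x_j\mapsto x_{j+1}-x_{j-1}$ (to which the two-step
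Darboux transformation used in \cite{SZ} reduces for the free
chain at the edge of its spectrum). Apply it to the parabolic weight $p_j=j(n-j)$ of
\cite{GM} and to $c_j$, and take the ratio:
\be
\vp_j=\frac{\om\sin\om}2\,\frac{p_{j+1}-p_{j-1}}{c_{j+1}-c_{j-1}}
=\frac{u_j}{\sin u_j},\qquad u_j=\frac\pi2-\om j .
\label{phi}\ee
The last expression defines $\vp_j$ for all $0\le j\le n$, with the value $1$
at $u_j=0$. Since $\sin\om(j\pm1)=\cos\om\sin\om j\pm\sin\om\sin u_j$, we
obtain the identity
\be
(c_{j+1}-c_j)(\vp_j-\vp_{j+1})+\la(c_j\vp_j+c_{j+1}\vp_{j+1})
=(u_j-u_{j+1})\sin\om=\om\sin\om
\label{id}\ee
for $0\le j<n$.

Set $\bt=2/3$ and $\rho=\bt(\pi-\om)/2$. For $j\in I$ define
\be
f_j=\rho-\bt\vp_j,\qquad
d_j=\bt\la\Big(\frac\om2\cot\frac\om2-u_j\cot u_j\Big),
\label{fd}\ee
and let $f_j=d_j=0$ outside $I$. Both depend only on the level. For all
$j\in\mathbb Z_L$,
\be
d_j=\la(c_jf_j-\rho\,t_j),\qquad
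d_j+d_{j+1}=(c_{j+1}-c_j)(f_{j+1}-f_j).
\label{key}\ee
The first relation follows from $\rho\bar c=\bt(\om/2)\cot(\om/2)$. The second
is \re{id} together with $\la\cot(\om/2)=\sin\om$. At the ends of $I$ one also
uses $\rho=\bt\vp_0-\bt\om/2$.

The series of $1-u\cot u$ in $u^2$ has positive coefficients, so
$0\le1-u\cot u\le4u^2/\pi^2$ for $|u|\le\pi/2$. On $I$, therefore, $d_j$
increases with $|u_j|$, and
\be
0\le d_j\le\bt\la(1-2j/n)^2\quad(j\ne n/2),\qquad
-0.013<-\bt\la/n^2\le d_{n/2}<0 .
\label{db}\ee

Next, $f_j=\bt G(c_j)-\bt\om/2$ on $I$, where
\be
G(x)=\frac\pi2-\frac{\arccos x}{\sqrt{1-x^2}}
=\int_0^\infty\Big(\frac1{\cosh s}-\frac1{\cosh s+x}\Big)ds .
\label{G}\ee
This function is increasing and concave, with $G(0)=0$ and $G'(0)=1$. Also
$f_1=d_1/c_1\ge0$. Hence the polygonal line with the vertices $(c_j,f_j)$,
$0\le j\le n/2$, has all its slopes in $[0,\bt]$, and
$0\le f_j\le\bt G(1)<0.381$.

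Now introduce the matrix $m_{ik}=c_if_k+a_i+b_k$, where
\be
a_j+b_j=d_j-c_jf_j,\qquad
a_j-b_j=\sum_{i=0}^{[j]-1}(c_if_{i+1}-c_{i+1}f_i).
\ee
For a pair $i,k$ write $\Delta c=c_k-c_i$, and similarly $\Delta f$ and
$\Delta t$. The symmetric part of the matrix is given by
\be
\mu_{ik}=m_{ik}+m_{ki}=d_i+d_k-\Delta c\,\Delta f .
\label{mu}\ee
Up to sign, $\nu_{ik}=m_{ik}-m_{ki}$ is twice the signed area between the
polygonal line and its chord from the level $[i]$ to the level $[k]$. This
piece of the line lies in the parallelogram with sides of slopes $0$ and $\bt$
whose diagonal is the chord. Therefore
\be
|\nu_{ik}|\le|\Delta f|\big(|\Delta c|-|\Delta f|/\bt\big).
\label{nu}\ee
For neighbouring indices the area is zero, and $\mu_{ik}=0$ by \re{key}. Thus
\be
m_{jj}=d_j,\qquad m_{j,j+1}=m_{j+1,j}=0 .
\label{near}\ee

If $[i]\ne[k]$, sum the second relation in \re{key} between the two levels.
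The intermediate $d_j$ are non-negative, so $d_i+d_k\le\Delta c\,\Delta f$,
that is,
\be
\mu_{ik}\le0\qquad\mbox{for }[i]\ne[k].
\label{sign}\ee
Finally, $b_k=(\mu_{0k}+\nu_{0k})/2$. So \re{db}, \re{nu} and \re{sign} give
\be
|b_k|\le2c_k/5 .
\label{bb}\ee

\medskip
{5. \it Trial Vector and the Gap.}
Let $H\psi=\ga\psi$, $\psi\ne0$, and let $(\cdot,\cdot)$ denote the real part
of the scalar product. Take the direct sum of $L$ copies of the space, and
replace $h_j$ by $\oplus_rh_{j+r}$ and $\psi$ by $\oplus_r\psi$. This changes
neither $\ga$ nor $\ep_n$. The products $(v_i,v_k)=g_{k-i}$ of the vectors
$v_j=h_j\psi$ now depend only on $k-i$. After normalizing $\psi$ we have
\be
g_0=1,\qquad\sum_\ell g_\ell=\ga,\qquad
g_{k-i}=\|h_ih_k\psi\|^2\ge0\quad\mbox{for distant }i,k.
\label{g}\ee

Consider the map $D(x_j)=\sum_jx_j$ on the space $\oplus_j{\rm Ran}\,h_j$. Its
adjoint is $D^*\chi=(h_j\chi)$. Let $D_I$ be the restriction of $D$ to the
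summands with $j\in I$, and let $\Pi$ be the projector onto
${\rm Ran}\,D_I^*$. Since $D_ID_I^*=A_0$, we have
\be
\|D_I\xi\|^2\ge\ep_n\|\Pi\xi\|^2 .
\label{gap}\ee
If $D_I$ had no kernel, the choice $\xi_j=c_jv_j$ would give the threshold
$\la$ at once. In general a part of this vector lies in the kernel, and the
loss has to be compensated.

Let $(y_j)$ be the orthogonal projection of $(t_jv_j)$ onto the kernel of $D$,
taken on the whole ring. Put $s_j=(v_j,y_j)$ and $Y=\sum_j\|y_j\|^2$. Then,
for some vector $\chi$,
\be
y_j=h_j(t_j\psi-\chi),\qquad\sum_jy_j=0,\qquad
\sum_jt_js_j=Y\le\frac n{10}.
\label{y}\ee
Our trial vector is
\be
\xi_j=c_jv_j+f_jy_j,\qquad j\in I .
\ee
The vector with the components $z_j=c_jv_j-y_j=h_j(\bar c\,\psi+\chi)$,
$j\in I$, lies in the range of $\Pi$. Hence
\be
\|\Pi\xi\|^2\ge Z\equiv2(\xi,z)-\|z\|^2
=\frac n2+2\sum_jc_jf_js_j-\sum_{j\in I}(2f_j+1)\|y_j\|^2 .
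\label{Z}\ee
The vector $(v_j)_{j\in I}$ lies there too. Pairing $\xi$ with it and using
\re{tb}, we find
\be
\|\Pi\xi\|^2\ge\Big(\bar c\sqrt{n-1}-\frac25\sqrt Y\Big)^2\ge0.256\,n .
\label{Pi}\ee

Now expand $\|D_I\xi\|^2$. A prime will mark sums over ordered distant pairs,
or over $\ell\ne0,\pm1$. From \re{w} and \re{g},
\be
\Big\|\sum_jc_jv_j\Big\|^2
=\frac n2\Big(\la+\ga\cos\om-{\sum_\ell}'w_\ell g_\ell\Big).
\label{e1}\ee
In the cross term we use $\sum_k(v_i,y_k)=0$ and $\sum_i(v_i,y_k)=\ga s_k$ to
replace $c_if_k$ by $m_{ik}$. The unknown nearest-neighbour products drop out
by \re{near}. The diagonal is evaluated by \re{key} and \re{y}:
\be
\sum_{i,k}c_if_k(v_i,y_k)=\la\sum_jc_jf_js_j-\la\rho Y-\ga\sum_jb_js_j
+{\sum_{i,k}}'m_{ik}(v_i,y_k).
\label{e2}\ee
Since $\sum y_j=0$, we have
$\|\sum f_jy_j\|^2=-\frac12\sum_{i,k}(\Delta f)^2(y_i,y_k)$. Therefore
\be
\Big\|\sum_jf_jy_j\Big\|^2\le\sum_je_j\|y_j\|^2
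-\frac12{\sum_{i,k}}'(\Delta f)^2(y_i,y_k),
\label{e3}\ee
where $e_j=\frac12(f_{j+1}-f_j)^2+\frac12(f_j-f_{j-1})^2$. For the same reason
\be
0\le\frac1{3n}\sum_r\Big\|\sum_jc_{j+r}y_j\Big\|^2
=\frac\la6Y-\frac16{\sum_{i,k}}'w_{k-i}(y_i,y_k).
\label{e4}\ee

Add \re{e1}, twice \re{e2}, \re{e3} and \re{e4}. In the last three of these,
an unordered distant pair contributes
$$
Q_{ik}=2m_{ik}(v_i,y_k)+2m_{ki}(v_k,y_i)-R_{ik}(y_i,y_k),\qquad
R_{ik}=(\Delta f)^2+\frac{w_{k-i}}3>0 .
$$
Put $x=h_ih_k\psi$ and $x'=h_ih_k(\frac12(t_i+t_k)\psi-\chi)$. As $h_i$ and
$h_k$ commute,
$$
Q_{ik}=2\mu_{ik}(x,x')-R_{ik}\|x'\|^2
+\Big(\nu_{ik}\Delta t+\frac14R_{ik}(\Delta t)^2\Big)\|x\|^2 .
$$
Completing the square in $x'$ gives $Q_{ik}\le T_{ik}\,g_{k-i}$, where
\be
T_{ik}=\frac{\mu_{ik}^2}{R_{ik}}+\nu_{ik}\Delta t+\frac14R_{ik}(\Delta t)^2
=T_{ki}.
\label{T}\ee
Subtracting $\la Z$, we arrive at
\begin{align}
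\|D_I\xi\|^2-\la Z\le{}&\ga\Big(\frac n2\cos\om-2\sum_jb_js_j\Big)
+\sum_j\Lambda_j\|y_j\|^2\nonumber\\
&+\frac12{\sum_\ell}'\Big(\sum_iT_{i,i+\ell}-nw_\ell\Big)g_\ell .
\label{sum}\end{align}
Here $\Lambda_j=e_j+\la(7/6-2\bt\vp_j)$ for $j\in I$, and
$\Lambda_j=e_j+\la(1/6-2\rho)$ for $j\notin I$.

The coefficients in \re{sum} do not depend on the chain. In the next section
we prove the two trigonometric inequalities
\be
\Lambda_j\le-\frac\la{500},\qquad\qquad
\sum_iT_{i,i+\ell}\le nw_\ell\quad(2\le\ell\le L/2).
\label{two}\ee
Combining them with \re{bb}, \re{gap} and \re{Z}, we get
\be
(\ep_n-\la)\|\Pi\xi\|^2\le\frac n2\Big(\ga\cos\om+\frac45\ga\eta
-\frac{\la\eta^2}{500}\Big),\qquad \eta=\sqrt{2Y/n}\le\frac1{\sqrt5}.
\label{fin}\ee
The right side is at most $0.68\,n\ga$. Hence \re{Pi} gives
$\ep_n-\la\le3\ga$, which is \re{main}.

From \re{Z} we also have
$\|\Pi\xi\|^2\ge\frac n2(1-0.8\eta-1.8\eta^2)\ge\frac n2(1-2\eta)$. Insert
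this into \re{fin} and use \re{main}:
$$
\ep_n-\la\le\ga\cos\om+6.8\,\ga\eta-\la\eta^2/500 .
$$
Maximizing over $\eta$ and using $\la\ge2/n^2$, we obtain \re{slope}.

\medskip
{6. \it Trigonometric Inequalities.}
We begin with the first inequality in \re{two}. The series
$$
\frac u{\sin u}=1+\frac{u^2}6+\frac{7u^4}{360}+\frac{31u^6}{15120}+\dots
$$
has positive coefficients. So for $|u|\le\pi/2$ its derivative with respect to
$u^2$ is at most the end value $1/\pi$. Hence
\be
|f_{j+1}-f_j|\le\frac\bt\pi|u_j^2-u_{j+1}^2|\quad(1\le j\le n-2),\qquad
f_1\le\frac\bt\pi(u_0^2-u_1^2)-\frac{\bt\om}2=\frac{\bt\om u_1}\pi .
\label{grad}\ee
For $\om\le\pi/4$ one has $\om^2/(2\la)\le1+0.086\,\om^2<1.06$. Outside $I$
this gives $e_j\le\om^2/18<\la/8$. Since $\rho\ge\pi/4$, we get
$\Lambda_j<-\la$ there.

For $j\in I$ put $u=|u_j|$. If $2\le j\le n-2$, then $2\om\le\pi/2-u$, and
\re{grad} yields
$$
\frac{e_j}{\bt^2\la}\le\frac{\om^2}{2\la}\,\frac{8u^2+2\om^2}{\pi^2}
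\le\frac{8u^2+4\om^2}{\pi^2}
\le\frac{8u^2}{\pi^2}+\Big(\frac12-\frac u\pi\Big)^2 .
$$
For $j=1,n-1$ the left side is at most $5.3\,u^2/\pi^2$, so the final bound
holds as well. Therefore
\be
-\frac{\Lambda_j}{\bt^2\la}\ge\frac38-0.311\,u^2+\frac{7u^4}{120}
+\frac{31u^6}{5040}-\Big(\frac12-\frac u\pi\Big)^2 .
\label{poly}\ee
For $0\le u\le1$ drop the terms with $u^4$ and $u^6$. What remains is concave
and exceeds $0.03$ at both ends. For $1\le u\le\pi/2$ use $u^4\ge4u^2-4$ and
$u^6\ge12u^2-16$. The right side of \re{poly} is then at least
$0.043-0.004\,u^2-(1/2-u/\pi)^2$, which is concave and exceeds $0.005$ at both
ends. As $0.005\,\bt^2>1/500$, the first inequality in \re{two} follows.

For the second one fix $\ell$, $2\le\ell\le L/2$, and let $k=i+\ell$. If the
levels of $i$ and $k$ coincide, there are two possibilities. Either both
indices lie outside $I$ and $\mu_{ik}=0$, or they form the {\it mirror pair}
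$i=(n-\ell)/2$, $k=n-i$ in $I$. The mirror pair can occur only for
$\ell\le n-2$, and by \re{db} it satisfies
\be
0\le\mu_{ik}=2d_i\le2\bt\la\ell^2/n^2 .
\label{mir}\ee

We first show that
\be
|\mu_{ik}|\le\frac32R_{ik}=\frac32(\Delta f)^2+\frac{w_\ell}2 .
\label{muR}\ee
There are three non-trivial cases.

(a) The levels differ and $d_i+d_k\ge0$. By \re{sign},
$|\mu_{ik}|\le\Delta c\,\Delta f\le\frac32(\Delta f)^2+\frac16(\Delta c)^2$,
and \re{wb} applies.

(b) The levels differ and $d_i+d_k<0$. Then $n$ is even and one index is
$n/2$. The other lies outside $I$, because $d_{n/2}+d_{n/2-1}\ge0$ and $d_j$
increases with $|u_j|$ on $I$. So $\ell\ge n/2$, and \re{wexp} gives
$w_\ell\ge\cos\om-1/\pi>0.38$. On the other hand,
$|\mu_{ik}|\le|\Delta f|+0.013\le\frac32(\Delta f)^2+0.18$.

(c) The pair is the mirror pair. If $\ell\le3n/4$, then \re{mir} and \re{wb}
give $\mu_{ik}\le3\la/4\le w_\ell/2$. Otherwise $n\ge9$ and
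$\mu_{ik}\le4\la/3<0.09$, while \re{wb} gives $3w_\ell\ge\max_jc_j^2>0.9$.

Next we estimate the sum of $|\mu_{ik}|$. By \re{mu} and \re{key},
\be
-\sum_i\mu_{i,i+\ell}=\sum_{j\in I}f_j\,(c_{j+1}+c_{j-1}-c_{j+\ell}-c_{j-\ell}).
\label{smu}\ee
The ratios $G(c_j)/c_j$ and $(c_{j+\ell}+c_{j-\ell})/c_j$ are symmetric under
$j\to n-j$, and both are non-increasing for $1\le j\le n/2$. For the first
ratio this follows from the concavity of $G$. The second one vanishes for
$\ell\ge n$, and for $\ell<n$ it equals
$$
\max\big(\cos\om\ell+\sin\om\ell\cot\om j,\ 2\cos\om\ell,\ 0\big).
$$
Chebyshev's sum inequality with the weights $c_j^2$ now gives
$$
\sum_jG(c_j)(c_{j+\ell}+c_{j-\ell})\ge2\sigma\sum_jc_jc_{j+\ell},\qquad
\sigma=\frac2n\sum_jc_jG(c_j).
$$
Insert $f_j=\bt G(c_j)-\bt\om/2$ into \re{smu}, and recall that
$c_{j+1}+c_{j-1}=2c_j\cos\om$ on $I$. We find
\be
-\sum_i\mu_{i,i+\ell}\le\bt\sigma nw_\ell-\bt\om\sum_{j=2}^\ell c_j .
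\label{smu2}\ee
By \re{sign}, only the mirror pair can have $\mu_{ik}>0$. If it is present,
then $2\le\ell\le n-2$ and
$$
\bt\om\sum_{j=2}^\ell c_j\ge\bt\om(\ell-1)\sin2\om
\ge\frac4\pi\bt\om^2(\ell-1)\ge2\bt\om^2\frac{\ell^2}{n^2}\ge2\mu_{ik}.
$$
Thus $\sum_i|\mu_{i,i+\ell}|\le\bt\sigma nw_\ell$ in all cases.

Jensen's inequality with the weights $c_j$ gives $\sigma\le G(c_*)/c_*$, where
$c_*=\sum c_j^2/\sum c_j=\frac n2\tan\frac\om2\ge\frac\pi4$. Hence
$\sigma\le\frac4\pi G(\frac\pi4)=0.6270\dots$ Together with \re{muR} and
$\frac32\bt=1$, this yields
\be
\sum_i\frac{\mu_{i,i+\ell}^2}{R_{i,i+\ell}}\le0.628\,nw_\ell .
\label{p1}\ee

It remains to bound the other two terms of \re{T}. From \re{nu} and
$|\Delta t|\le1$,
$$
\nu_{ik}\Delta t+\frac14(\Delta f)^2(\Delta t)^2
\le|\Delta f||\Delta c|-\frac54(\Delta f)^2\le\frac15(\Delta c)^2 .
$$
By \re{w}, \re{wb} and \re{tb},
\be
\frac15\sum_i(\Delta c)^2=\frac n5(w_\ell+\la)\le0.329\,nw_\ell,\qquad
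\frac{w_\ell}{12}\sum_i(\Delta t)^2\le\frac{w_\ell}3\sum_jt_j^2
\le0.034\,nw_\ell .
\label{p2}\ee
The three constants in \re{p1} and \re{p2} add up to $0.991$. This proves
\re{two}, and with it \re{main} and \re{slope}.

As a consequence, a translation-invariant frustration-free chain of projectors
with $\liminf_{L\to\infty}\ga=0$ has $\ep_n\le1-\cos(\pi/n)$ for every
$n\ge3$. Among such chains the Heisenberg ferromagnet therefore has the largest
local gap at all sizes simultaneously. Open chains are covered by setting some
of the $h_j$ equal to zero, in which case $\ep_n$ also takes into account the
shorter pieces at the two ends. We do not know whether the quadratic term in
\re{slope} can be omitted. If it can, the XXZ chains are extremal for every
value of the gap.

\end{document}
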